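\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\F{\mathcal{F}}
\def\dd{{\rm d}}
\def\one{\mathbf{1}}
\def\ave#1{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Marginally normal diffusion in an imperfect serpent billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The serpent billiard is a channel made of half-rings that bend alternately left and right. Horvat and Prosen predicted that an ensemble drifting along it spreads with variance of order $t\log t$. We prove this law, with an explicit constant, for every width and for almost every channel whose bending angles have arbitrarily small independent errors. The centred displacement converges to Brownian motion on the scale $\sqrt{t\log t}$, and its variance is asymptotically twice that of the Gaussian limit. No hyperbolicity is assumed. The error in the $k$th cell may even tend to zero like $(\log k)^{-\beta}$ with $\beta<1/2$. This exponent is sharp: for a set of widths of positive measure the limit theorem fails for every $\beta>1/2$, and in the exactly periodic channel the uniform ensemble spreads ballistically.
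\end{abstract}

\section{Introduction: serpent billiards with imperfect bends}

Billiard chains are among the simplest mechanical systems in which one can try to derive a transport law from the equations of motion. Horvat and Prosen \cite{HP} introduced a chain of half-rings with radii $q$ and $1$, the \emph{serpent billiard}, and proved that a particle in it never reverses its direction of travel. They found that the time to cross a cell has a density decaying like $t^{-3}$. Treating successive crossing times as independent, they concluded that an ensemble on the chaotic component spreads with variance of order $t\log t$, and they supported this by simulations. The main obstacle to a proof is that the phase space is mixed.

Several lines of work bear on this problem. Bunimovich and Del Magno \cite{BDM} proved hyperbolicity for related tracks with sufficiently long straight parts, which the serpent lacks. Limit theorems on the scale $\sqrt{n\log n}$ are known for hyperbolic billiards such as the stadium \cite{BG,LMM} and the Lorentz gas with infinite horizon \cite{SV}. In such systems the second moment can be twice the variance of the limit law \cite{BCD,Det}. The same scale occurs in channels where every reflection is random \cite{CFZ,BKT}. Finally, central limit theorems for a fixed random sequence of conservative maps have been derived from mixing of the two-point motion \cite{ALS,DD}. None of these results applies to the serpent.

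Here we allow its bends to be slightly imperfect. Fix $0<q<1$. Cell $k\ge0$ is a sector of the ring $q\le r\le1$ with opening angle
\begin{equation}
 \theta_k=\pi+\delta_k\xi_k,\qquad \delta_k=\delta\,(\log(k+3))^{-\beta},\qquad 0\le\delta\le1,\quad\beta\ge0 .
\end{equation}
The $\xi_k$ are independent and identically distributed in $[-1,1]$, with mean zero and a density of bounded variation, for example uniform. Consecutive cells bend in opposite directions and are glued along their ends. If distant cells overlap in the plane, the channel passes over itself, as a fibre would. The case $\delta=0$ is the billiard of \cite{HP}. For $\beta>0$ the cells converge to those of that billiard.

The channel $\omega=(\theta_k)$ is chosen once. The particle then moves deterministically, with unit speed and specular reflections. It enters cell $0$ at $x=(r,u)$, where $u$ is the radial velocity. The initial ensemble is $f\mu$, where
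\[
 \dd\mu=\frac{\dd r\,\dd u}{2(1-q)}\qquad\text{on }[q,1]\times(-1,1)
\]
and $f$ is a fixed bounded probability density. This includes the uniform ensemble on any set of positive area. Let $N(t)$ be the number of cells crossed by time $t$. Put $V=\lim_k\Var\theta_k$, which is zero when $\beta>0$, and
\begin{equation}\label{const}
 v=\frac{4}{\pi^2(1+q)},\qquad
 \rho=\frac{2q\log(1/q)}{1-q^2},\qquad
 D=\frac{32\,q}{\pi^4(1+q)^3}\left(\frac{1+\rho}{1-\rho}+\frac{V}{\pi^2}\right).
\end{equation}

\begin{theorem}\label{main}
Let $0<q<1$, $0<\delta\le1$ and $0\le\beta<1/2$. For almost every channel $\omega$ the following hold under $f\mu$ as $t\to\infty$.

(i) The process $(N(st)-vst)/\sqrt{Dt\log t}$, $0\le s\le1$, converges in law to standard Brownian motion.

(ii) The mean square of $N(t)-vt$ and the variance of $N(t)$ are both asymptotic to $2Dt\log t$.
\end{theorem}

Independent crossing times would give $D$ with $\rho$ replaced by $0$. The factor $(1+\rho)/(1-\rho)$, about $46$ at $q=0.6$, appears because slow crossings come in runs. An analogous factor was found for the stadium in \cite{BG}. The factor $2$ in (ii) comes from delays of length between $\sqrt t$ and $t$, which are too rare to affect (i).

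The imperfections cannot be removed from Theorem \ref{main}, and the exponent $1/2$ cannot be increased.

\begin{theorem}\label{sharp}
There is an open set $I\subset(0,1)$, containing $(0,\sqrt2-1)$ and accumulating at $1$, such that the following hold for Lebesgue almost every $q\in I$.

(i) If $\delta=0$, then $t^{-2}\Var_\mu N(t)$ tends to a positive limit.

(ii) If $\delta>0$ and $\beta>1/2$, then $\mu\{|N(t)-vt|\le L\sqrt{t\log t}\}\to0$ in probability for every $L$.
\end{theorem}

In Section 2 we show that the jump map, averaged over one bending angle, has a spectral gap of order $\delta_k^2$. In Section 3 we prove Theorem \ref{main}. The passage from an averaged channel to a fixed one needs no two-point mixing: the crossing time has finite mean and infinite variance, so a single angle has little influence on an ensemble average. Theorem \ref{sharp} is proved in Section 4.

\section{Dynamics of the imperfect serpent}

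Constants $C,c>0$ may depend on $q,\delta,\beta,f$ and the law of $\xi_0$. In this section $\beta\ge0$ is arbitrary.

Inside a ring we use the polar angle $\theta$, measured in the direction of travel, as the independent variable. With $w=\sqrt{1-u^2}$,
\[
 \frac{\dd r}{\dd\theta}=\frac{ru}{w},\qquad \frac{\dd u}{\dd\theta}=w,\qquad \frac{\dd t}{\dd\theta}=\frac rw,
\]
and $u$ changes sign at the walls. This defines a Hamiltonian flow $G_\theta$ which preserves $\mu$ and the angular momentum $\Gamma=rw$. Passage to the next cell is the $\mu$-preserving involution $S(r,u)=(1+q-r,-u)$. The \emph{jump map} and the \emph{time function} of a cell with angle $\theta$ are
\[
 F_\theta=S\circ G_\theta,\qquad T_\theta=\int_0^\theta\frac rw\circ G_s\,\dd s .
\]
We write $F=F_\pi$ and $Y=1/\Gamma\ge1$. Since $r/w=r^2Y$ and $\int(r/w)\,\dd\mu=\pi(1+q)/4$, we have for $|\theta-\pi|\le1$
\begin{equation}\label{Tbasic}
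 2q\le T_\theta\le CY,\qquad \int T_\theta\,\dd\mu=\frac{\theta}{\pi}\,\bar t,\qquad \bar t:=1/v .
\end{equation}

Each level set of $\Gamma$ is a single periodic orbit of $G_\theta$, with angular period
\[
 p(\Gamma)=\begin{cases}2\arccos\Gamma,&\Gamma\ge q,\\ 2\arccos\Gamma-2\arccos(\Gamma/q),&\Gamma<q.\end{cases}
\]
Thus $p\le\min(\pi,C\Gamma)$. One period takes physical time at most $2$. Since $\dd r\,\dd u=\dd\Gamma\,\dd\theta$, the density of $\Gamma$ is $p(\Gamma)/(2(1-q))=\Gamma/q+O(\Gamma^3)$. Hence, for $b\ge1$ and $i=3,4$,
\begin{equation}\label{tail}
 \mu(Y>b)\le\frac{C}{b^2},\qquad \int_{Y\le b}Y^2\dd\mu=\frac{\log b}{q}+O(1),\qquad \int_{Y\le b}Y^i\dd\mu\le Cb^{i-2}.
\end{equation}

Let $\Pi$ denote averaging along these orbits, that is, conditional expectation given $\Gamma$. For $\Gamma<q$ the conditional density of $r$ is proportional to $r^{-2}(1-\Gamma^2/r^2)^{-1/2}$. So for a bounded function $h(r)$,
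\[
 \Pi h=\frac{q}{1-q}\int_q^1\frac{h(r)}{r^2}\,\dd r+O(\|h\|_\infty\Gamma^2),
\]
the estimate being trivial for $\Gamma>q/2$. We have $Y\circ S=RY$ with $R=r/(1+q-r)\in[q,1/q]$. Direct integration gives
\begin{equation}\label{avg}
 \Pi(r^2)=q+O(\Gamma^2),\qquad \Pi R=\rho+O(\Gamma^2),\qquad \Pi(R^2)=1+O(\Gamma^2).
\end{equation}
In particular $0<\rho<1$, by the strict Cauchy--Schwarz inequality. Splitting a crossing into whole periods and a remainder, we get
\begin{equation}\label{TY}
 T_\theta=q\theta Y+O(1).
\end{equation}

Now let $\delta>0$. Write $\E_\xi$ for the average over one error, and define
\[
 A_kh=\E_\xi\,h\circ G_{\delta_k\xi},\qquad P_kh=\E_\xi\,h\circ F_{\pi+\delta_k\xi}=A_k(h\circ F).
\]
On an orbit of period $p$, the operator $A_k$ multiplies the Fourier mode of frequency $\lambda\in(2\pi/p)\mathbb Z$ by $\chi(\delta_k\lambda)$, where $\chi$ is the characteristic function of $\xi_0$. All nonzero frequencies satisfy $|\lambda|\ge2$. Since $\xi_0$ is bounded, centred and absolutely continuous,
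\begin{equation}\label{chi}
 1-|\chi(s)|^2\ge c\min(1,s^2),\qquad |1-\chi(s)|\le2\min(1,s^2).
\end{equation}

\begin{lemma}\label{drift}
The function $e_k=P_kY-\rho Y$ satisfies $|e_k|\le C\min(Y,1/\delta_k)$.
\end{lemma}

\begin{proof}
We have $P_kY=Y\,\E_\xi R\circ G_{\pi+\delta_k\xi}$, which gives the bound $CY$. The density of $\theta_k$ has total variation at most $C/\delta_k$. Comparing a Riemann sum with its integral shows that the density of $\theta_k$ modulo $p$ differs from $1/p$ by at most $C/\delta_k$. Thus $P_kY=Y(\Pi R+O(p/\delta_k))$. Now use $p\le C\Gamma$ and \eqref{avg}.
\end{proof}

The averaging in $A_k$ damps everything except functions of $\Gamma$. The next lemma rests on the fact that a nonconstant function of $\Gamma$ cannot be close to a function of the angular momentum in the adjacent cell.

\begin{lemma}\label{gap}
If $\int h\,\dd\mu=0$ and $j\le k$, then
$\|P_j\cdots P_{k-1}h\|_2\le Ce^{-c\delta_k^2(k-j)}\|h\|_2$.
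\end{lemma}

\begin{proof}
Put $\Gamma'=\Gamma\circ S$. We first show that, for real square integrable $\phi(\Gamma)$ and $\psi(\Gamma')$,
\begin{equation}\label{poin}
 \Var_\mu\phi(\Gamma)\le C\mathcal E,\qquad \mathcal E:=\int(\phi(\Gamma)-\psi(\Gamma'))^2\dd\mu .
\end{equation}
The pair $(\Gamma,\Gamma')$ has density $(1-q^2)^{-1}(1-w^2)^{-1/2}\ge1$ on the triangle $q\le\Gamma'/\Gamma\le1/q$, $\Gamma+\Gamma'\le1+q$. Let $r_0=(1+q)/2$ and $J_i=[r_0q^{1+i/2},r_0q^{i/2}]$ for $i\ge0$. The squares $J_i\times J_i$ lie in the triangle and cover almost every point at most twice. If $c_i$ is the Lebesgue mean of $\phi$ on $J_i$, then
\[
 \epsilon_i^2:=\iint_{J_i\times J_i}(\phi(y)-\psi(y'))^2\dd y\,\dd y'
 =|J_i|\int_{J_i}\big[(\phi-c_i)^2+(\psi-c_i)^2\big]\dd y,
\]
and $\sum\epsilon_i^2\le2\mathcal E$. The overlap $J_i\cap J_{i+1}$ has length comparable to $q^{i/2}$, so $|c_{i+1}-c_i|\le Cq^{-i/2}(\epsilon_i+\epsilon_{i+1})$. It follows that $q^{i/2}|c_i-c_0|\le C\sum_{l\le i}q^{(i-l)/2}\epsilon_l$. Young's convolution inequality gives $\sum q^i|c_i-c_0|^2\le C\mathcal E$. The common density of $\Gamma$ and $\Gamma'$ is at most $C|J_i|$ on $J_i$. Therefore
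\[
 \int_{\Gamma\le r_0}(\phi(\Gamma)-c_0)^2\dd\mu+\int_{\Gamma'\le r_0}(\psi(\Gamma')-c_0)^2\dd\mu\le C\mathcal E .
\]
Where $\Gamma>r_0$ we have $\Gamma'<r_0$, and there we write $\phi-c_0=(\phi-\psi)+(\psi-c_0)$. This proves \eqref{poin}.

Write $Sh=h\circ S$. Taking for $\psi(\Gamma')$ the conditional expectation of $\phi(\Gamma)$ given $\Gamma'$, we see that $\Pi S\Pi$ has norm less than $1$ on functions of mean zero. Such a function $g$ satisfies $Sg=(1-\Pi)Sg+\Pi S(1-\Pi)g+\Pi S\Pi g$, and so
\[
 \|g\|_2\le C\big(\|(1-\Pi)g\|_2+\|(1-\Pi)Sg\|_2\big).
\]
Apply this to $g=P_{i+1}h$. The flow and the operators $A_i$ commute with $\Pi$, so \eqref{chi} gives
\begin{align*}
 \|h\|_2^2-\|g\|_2^2&\ge c\delta_{i+1}^2\|(1-\Pi)Sh\|_2^2\ge c\delta_{i+1}^2\|(1-\Pi)g\|_2^2,\\
 \|g\|_2^2-\|P_ig\|_2^2&\ge c\delta_{i+1}^2\|(1-\Pi)Sg\|_2^2 .
\end{align*}
Adding these and using $\|g\|_2\ge\|P_ig\|_2$, we obtain $\|h\|_2^2\ge(1+c\delta_{i+1}^2)\|P_iP_{i+1}h\|_2^2$. Iteration proves the lemma.
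\end{proof}

\section{Transport properties}

Put $x_0=x$, $x_{k+1}=F_{\theta_k}x_k$, $Y_k=Y(x_k)$ and $\tau_j=\sum_{k<j}T_{\theta_k}(x_k)$. Then $N(t)=\max\{j:\tau_j\le t\}$. Let $\PP$ be the law of $\omega$. We use two kinds of average:
\begin{itemize}
\item $\E$ and $\|\cdot\|_p$ refer to $\PP\times\mu$;
\item $\ave{X}=\int X\,\dd\mu$ and $\|X\|_\omega=\ave{|X|^2}^{1/2}$ refer to a fixed channel.
\end{itemize}
\emph{In every fixed channel, each $x_k$ has law $\mu$.} Thus \eqref{tail} applies to $Y_k$ for every $\omega$.

Let $\F_k^\omega$ be generated by $\theta_0,\dots,\theta_{k-1}$, and let $\F_k$ be generated by these and $x$. Under $\PP\times\mu$ the sequence $x_k$ is a Markov chain with transition operators $P_k$. If $X$ is a function of $(x_k,\theta_k,\theta_{k+1},\dots)$, Lemma \ref{gap} gives
\begin{equation}\label{mix}
 \|\E[X\mid\F_j]-\E X\|_2\le Ce^{-c\delta_k^2(k-j)}\|X\|_2\qquad(j\le k).
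\end{equation}
Summing covariances, we find for functions $X_k$ of $(x_k,\theta_k)$ with $k\le n$ that
\begin{equation}\label{var}
 \Big\|\sum(X_k-\E X_k)\Big\|_2^2\le C\delta_n^{-2}\sum\|X_k\|_2^2 .
\end{equation}

For the rest of this section $\beta<1/2$, the integer $n$ tends to infinity through powers of $2$, and
\[
 \ell=\log n,\quad B=\sqrt{n\ell},\quad m=\lceil\ell^3\rceil,\quad b_1=\sqrt n\,\ell^{1/4},\quad b_2=n\,\ell^{-1/4}.
\]
We have $\delta_n^{-2}\le C\ell^{2\beta}=o(\ell)$. For $k\le n$ and $k-j\ge m$, the factor in \eqref{mix} is therefore at most $Ce^{-c\ell^2}$, which is smaller than any power of $1/n$. By the Borel--Cantelli lemma, events of probability $O(\ell^{-\gamma})$ with $\gamma>1$ occur for only finitely many $n$. ``Almost surely'' always refers to $\PP$.

We begin with a martingale--coboundary decomposition in the manner of Gordin \cite{Gor}. Let $a=\pi q/(1-\rho)$ and
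\begin{align*}
 \widetilde\Delta_k&=a\big(Y_{k+1}-P_kY(x_k)\big)+q(\theta_k-\pi)Y_k,\\
 Z_k&=T_{\theta_k}(x_k)-q\theta_kY_k+a\,e_k(x_k)-\bar t .
\end{align*}
Both are functions of $(x_k,\theta_k)$, and
\begin{equation}\label{dec}
 T_{\theta_k}(x_k)-\bar t=\widetilde\Delta_k+a(Y_k-Y_{k+1})+Z_k .
\end{equation}
Here $\E[\widetilde\Delta_k\mid\F_k]=0$ and $|\widetilde\Delta_k|\le CY_k$. Taking means in \eqref{dec} shows that $\E Z_k=0$. By \eqref{TY} and Lemma \ref{drift}, $|Z_k|\le C\min(Y_k,1/\delta_k)$.

We truncate at $b=b_1$ for the limit law and at $b=b_2$ for the variance. Set
\[
 \Delta_k=\widetilde\Delta_k\one_{Y_k\le b},\quad M_j=\sum_{k<j}\Delta_k,\quad M_j^*=\max_{i\le j}|M_i|,\quad Z^*=\max_{j\le n}\Big|\sum_{k<j}Z_k\Big| .
\]
For every $\omega$ we have $\ave{\Delta_k^2}\le C\ell$, and the set $\Omega_b=\{\max_{k\le n}Y_k\le b\}$ satisfies $\mu(\Omega_b^c)\le Cn/b^2$.

Given $t$, choose $n$ with $t/q\le n<2t/q$. By \eqref{Tbasic}, both $N(t)$ and $vt$ are at most $n/2$. For $t'\le t$ and $N=N(t')$ we have $0\le t'-\tau_N\le CY_N$. Summing \eqref{dec} gives
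\begin{equation}\label{inv}
 \big|\bar t\,(N-vt')+M_N\big|\le C(Y_0+Y_N)+Z^*\qquad\text{on }\Omega_b .
\end{equation}
The next lemma shows where the threshold $\beta=1/2$ comes from.

\begin{lemma}\label{rem}
Almost surely $\|Z^*\|_\omega=o(B)$.
\end{lemma}

\begin{proof}
Let $X_i$ be the sum of $Z_k$ over $im\le k<(i+1)m$. Any sum within such a block is at most $Cm\sqrt\ell$ in modulus. By \eqref{tail}, $\|Z_k\|_2^2\le C\log\ell$, so \eqref{var} gives $\E X_i^2\le Cm\ell^{2\beta}\log\ell$. For $i\ge1$, the variables
\[
 \E[X_i\mid\F_{(i-1)m}]\qquad\text{and}\qquad\E[X_i^2\mid\F_{(i-1)m}]-\E X_i^2
\]
are bounded by a power of $\ell$, and they are $O(e^{-c\ell^2})$ in $L^2$ by \eqref{mix}. Hence they are $O(n^{-2})$ in $L^p$ for each fixed finite $p\ge2$.

For $i$ of fixed parity, the variables $X_i-\E[X_i\mid\F_{(i-1)m}]$ are martingale differences. The Burkholder--Rosenthal inequality \cite[Theorem 2.11]{HH} bounds the $L^p$ norm of the maximum of a martingale by $C_p$ times the sum of the $L^p$ norms of its conditional square function and of its largest increment. It gives $\|Z^*\|_p\le C_p(n\ell^{2\beta}\log\ell)^{1/2}$. By the inequalities of Jensen and Markov,
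\[
 \PP(\|Z^*\|_\omega>\varepsilon B)\le C_{p,\varepsilon}(\ell^{2\beta-1}\log\ell)^{p/2}.
\]
This is $O(\ell^{-2})$ when $p$ is large.
\end{proof}

Put $K=q\big(\pi^2(1+\rho)/(1-\rho)+V\big)$, so that $D=Kv^3/2$.

\begin{lemma}\label{mom}
Almost surely the following hold.

(a) For $b=b_2$, $\ \sum_{k<j}\ave{f\Delta_k^2}=Kj\ell+o(B^2)$ uniformly in $j\le n$.

(b) For $b=b_1$ and rational $s\in[0,1]$, $\ B^{-2}\sum_{k<\lfloor sn\rfloor}\Delta_k^2\to Ks/2$ in $L^1(\mu)$.

(c) For $b=b_2$, $\ \ave{(M_n^*)^4}=o(n^2B^2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{drift},
\[
 \widetilde\Delta_k=Y_k\big[a(R(G_{\theta_k}x_k)-\rho)+q(\theta_k-\pi)\big]+O(1/\delta_k).
\]
Given $\theta_k$, the point $G_{\theta_k}x_k$ has law $\mu$, and $Y$ takes the value $Y_k$ there. Using \eqref{tail}, \eqref{avg} and $Y\in L^1(\mu)$, we get
\[
 \E\Delta_k^2=\big(a^2(1-\rho^2)+q^2\Var\theta_k\big)q^{-1}\log b+O(\delta_n^{-2}).
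\]
For either value of $b$, therefore,
\begin{equation}\label{mean}
 \sum_{k<j}\E\Delta_k^2=Kj\log b+o(B^2)\qquad\text{uniformly in }j\le n .
\end{equation}
Note that $\log b_1\sim\ell/2$ and $\log b_2\sim\ell$.

(a) The variable $Q_k=\ave{f\Delta_k^2}$ is $\F_{k+1}^\omega$-measurable and lies in $[0,C\ell]$. For $k\ge m$, the conditional expectation $\E[\Delta_k^2\mid\F_{k-m}]$ is a nonrandom function of $x_{k-m}$. So \eqref{mix} gives $\E[Q_k\mid\F_{k-m}^\omega]=\E\Delta_k^2+O(1/n)$ for every $\omega$. In each residue class modulo $m+1$, the variables $Q_k-\E[Q_k\mid\F_{k-m}^\omega]$ are martingale differences. Doob's inequality gives
\[
 \Big\|\max_{j\le n}\Big|\sum_{k<j}(Q_k-\E\Delta_k^2)\Big|\Big\|_2\le Cm\ell\sqrt n .
\]
Almost surely this maximum is eventually below $n$, and (a) follows from \eqref{mean}.

(b) Let $b_0=\sqrt n\,\ell^{-2}$. For every $\omega$, the terms with $b_0<Y_k\le b_1$ have total $\mu$-mean at most $Cn\log\ell=o(B^2)$. By \eqref{tail} and \eqref{var}, the sum of the other terms has variance at most $Cn\ell b_0^2=Cn^2\ell^{-3}$ under $\PP\times\mu$. Its deviation from its $\E$-mean thus has $L^1(\mu)$ norm at most $n$, except with probability $O(\ell^{-3})$. Now use \eqref{mean}.

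(c) Let $\hat Y_k=Y_k\one_{Y_k\le b}$. Iterating Lemma \ref{drift} gives $\E[Y_{k+i}\mid\F_k]\le\rho^iY_k+C\sqrt\ell$ for $k+i\le n$. Since $\hat Y_{k+i}^2\le bY_{k+i}$, it follows from \eqref{tail} that
\[
 \E\hat Y_k^2\hat Y_{k+i}^2\le C\rho^ib^2+Cb\,\ell^{3/2}.
\]
For $i>m$ we use instead the bound $C\ell^2$, which follows from \eqref{mix}. Burkholder's inequality then gives
\[
 \E(M_n^*)^4\le C\,\E\Big(\sum_{k<n}\hat Y_k^2\Big)^2\le C(nb^2+nmb\,\ell^{3/2}+n^2\ell^2)\le Cn^3\ell^{-1/2}.
\]
Hence $\PP\big(\ave{(M_n^*)^4}>n^3\ell^{3/4}\big)\le C\ell^{-5/4}$.
\end{proof}

In a fixed channel $M_j$ is no longer a martingale. The next lemma shows that its ensemble averages nevertheless behave as if it were.

\begin{lemma}\label{self}
Let $b=b_1$ or $b_2$. For each $n$, let $H_k$ be $\F_k$-measurable with $|H_k|\le C(B+M_k^*)$. Then almost surely
\begin{equation}\label{orth}
 \max_{j\le n}\Big|\sum_{k<j}\ave{H_k\Delta_k}\Big|=o(B^2).
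\end{equation}
Moreover, almost surely, for all rational $0\le s<s'\le1$,
\begin{equation}\label{window}
 \Big\langle\max_{\lfloor sn\rfloor\le j\le\lfloor s'n\rfloor}(M_j-M_{\lfloor sn\rfloor})^2\Big\rangle\le C(s'-s)B^2+o(B^2).
\end{equation}
\end{lemma}

\begin{proof}
We may take $H_k$ real. Let $\sigma$ be the first $k$ with $\|M_k^*\|_\omega>B\ell^{1/4}$. It is a stopping time for $(\F_k^\omega)$. By Fubini's theorem,
\[
 X_k'=\one_{k<\sigma}\ave{H_k\Delta_k\one_{Y_k\le\ell}}\qquad\text{and}\qquad X_k''=\one_{k<\sigma}\ave{H_k\Delta_k\one_{Y_k>\ell}}
\]
are martingale differences for this filtration.

By Cauchy--Schwarz and \eqref{tail}, $|X_k'|\le CB\ell^{1/4}\sqrt{\log\ell}$. The maximal Azuma--Hoeffding inequality shows that the partial sums of $X'_k$ exceed $B^2\ell^{-1/8}$ in modulus with probability at most $2\exp(-c\ell^{1/4}/\log\ell)$.

Next, $|X_k''|^2\le C\ell\ave{H_k^2\one_{Y_k>\ell}}$. We have $M_k^*\le M_{k-m}^*+\sum_{k-m\le i<k}|\Delta_i|$, where terms with negative index are zero. The last sum has second moment at most $Cm^2\ell$. Also $\E(M_n^*)^2\le CB^2$ by Doob's inequality, and $M_n^*\le Cn^2$. Applying \eqref{mix} to $\one_{Y_k>\ell}$, whose mean is $O(\ell^{-2})$, we obtain
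\[
 \E H_k^2\one_{Y_k>\ell}\le C\big(B^2\ell^{-2}+n^4e^{-c\ell^2}+m^2\ell\big)\le CB^2\ell^{-2}.
\]
So $\E|X_k''|^2\le CB^2/\ell$. By Doob's inequality, the partial sums of $X_k''$ exceed $B^2\ell^{-1/8}$ in modulus with probability $O(\ell^{-7/4})$. This proves \eqref{orth} with $j$ restricted to $j\le\min(\sigma,n)$.

To remove $\sigma$ we use the pathwise Doob inequality of \cite{ABPST}. Summation by parts gives
$\sum_{k<j}M_k^*(|M_{k+1}|-|M_k|)\le M_j^*|M_j|-\frac12(M_j^*)^2$, and the right side is at most $M_j^2-\frac14(M_j^*)^2$. Insert $|M_{k+1}|-|M_k|\ge\Delta_k\operatorname{sgn}M_k$ and expand $M_j^2$. The result is
\begin{equation}\label{doob}
 (M_j^*)^2\le4\sum_{k<j}\Delta_k^2+\sum_{k<j}\big(8M_k-4M_k^*\operatorname{sgn}M_k\big)\Delta_k .
\end{equation}
Average this over $\mu$ at $j=\min(\sigma,n)$. The restricted form of \eqref{orth} gives $\ave{(M_j^*)^2}\le CB^2$ for large $n$. Hence almost surely $\sigma>n$ for large $n$, and \eqref{orth} follows.

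Finally, apply \eqref{doob} to $M_j-M_{\lfloor sn\rfloor}$, $j\ge\lfloor sn\rfloor$, whose running maximum is at most $2M_j^*$. Together with \eqref{orth} and $\ave{\Delta_k^2}\le C\ell$, this gives \eqref{window}.
\end{proof}

Below, Lemma \ref{self} is used for only countably many families $H$, so one exceptional null set suffices.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Take $b=b_1$, so that $|\Delta_k|\le CB\ell^{-1/4}$. We first show that, almost surely, $M_{\lfloor sn\rfloor}/B$ converges under $f\mu$ to Brownian motion with variance $K/2$ per unit time.

For the finite-dimensional distributions we adapt the usual proof of the martingale central limit theorem \cite{HH}. Let $\lambda(s)$ be a step function with rational values and break points. Put
\[
 y_k=\lambda(k/n)\Delta_k/B,\qquad\Phi_j=\exp\sum_{k<j}(iy_k+y_k^2/2).
\]
By Lemma \ref{mom}(b), $\sum_{k<n}y_k^2\to\Lambda:=\frac K2\int_0^1\lambda^2\dd s$ in $L^1(\mu)$. Stop $\Phi_j$ at the first $j$ with $\sum_{k<j}y_k^2>\Lambda+1$. The stopped process is uniformly bounded. Its increments before stopping are $\Phi_k(iy_k+O(|y_k|^3))$, and the cubic terms sum to $O(\ell^{-1/4})$. Apply \eqref{orth} with $H_k=Bf\lambda(k/n)\Phi_k$ before stopping and $H_k=0$ afterwards. It shows that the $f\mu$-mean of the stopped process at time $n$ tends to $1$. The measure of the set where stopping occurs tends to zero. Hence $\ave{f\exp(i\sum_{k<n}y_k)}\to e^{-\Lambda/2}$.

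For tightness, let $1/\eta$ be an integer and divide $[0,n]$ into windows at the points $\lfloor i\eta n\rfloor$. Fix a window $[j_1,j_2]$ and a rational $\varepsilon\in(0,1)$. Let $W_j$ be $(M_j-M_{j_1})/B$, stopped when its modulus first reaches $\varepsilon$. Put $W^*=\max_{j_1\le j\le j_2}|W_j|$, so that $W^*\le2$ for large $n$. Taylor's formula gives
\[
 W_{j_2}^4\le4\sum_{j_1\le k<j_2}W_k^3(W_{k+1}-W_k)+6(W^*)^2B^{-2}\sum_{j_1\le k<j_2}\Delta_k^2 .
\]
The first term has $\mu$-mean $o(1)$ by \eqref{orth}. The second has $\mu$-mean at most $C\eta^2+o(1)$, by Lemma \ref{mom}(b) and \eqref{window}. So the set where $W^*\ge\varepsilon$ in some window has measure at most $C\eta\varepsilon^{-4}+o(1)$. As $f$ is bounded, this proves tightness with continuous limits.

Now $\mu(\Omega_b^c)\to0$ and $b=o(B)$. By \eqref{inv} and Lemma \ref{rem},
\[
 N(st)-vst=-vM_{N(st)}+o(B)
\]
in measure, uniformly in $s\in[0,1]$. In particular $(N(st)-vst)/n\to0$ uniformly in measure. Every sequence $t\to\infty$ has a subsequence along which $t/n$ has a limit $\kappa>0$, and then $B^2\sim\kappa^{-1}t\log t$. Along it, $(N(st)-vst)/\sqrt{t\log t}$ converges to Brownian motion with variance $\kappa^{-1}v^2(K/2)\kappa v=D$ per unit time. The limit does not depend on the subsequence.
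\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Take $b=b_2$ and $j_0=\lfloor vt\rfloor$. We claim that almost surely
\begin{equation}\label{L2}
 \|\bar t\,(N(t)-vt)+M_{j_0}\|_\omega=o(B).
\end{equation}
Fix $\eta$ as above and put $\Omega'=\Omega_b\cap\{M_n^*\le\eta n,\ Z^*\le\eta n\}$. By Lemmas \ref{rem} and \ref{mom}(c),
\[
 n^2\mu(\Omega'^{\,c})\le Cn\sqrt\ell+\eta^{-4}n^{-2}\ave{(M_n^*)^4}+\eta^{-2}\ave{(Z^*)^2}=o(B^2).
\]
We have $|N(t)-vt|\le n$ and $M_{j_0}^2\le n^2+n^{-2}(M_n^*)^4$. So the complement of $\Omega'$ contributes $o(B)$ to the norm in \eqref{L2}.

On $\Omega'$, inequality \eqref{inv} gives $|N(t)-j_0|\le C\eta n$ for large $n$. This range meets a bounded number of the windows used above, independently of $\eta$ and $t$. By \eqref{window},
\[
 \|\one_{\Omega'}(M_{N(t)}-M_{j_0})\|_\omega\le C\sqrt\eta\,B+o(B).
\]
On $\Omega'$ we also have $Y_0^2+Y_{N(t)}^2\le\hat Y_0^2+\sum_{|k-j_0|\le C\eta n}\hat Y_k^2$, and the right side has $\mu$-mean at most $C\eta B^2+o(B^2)$. By \eqref{inv} and Lemma \ref{rem}, the norm in \eqref{L2} is at most $C\sqrt\eta\,B+o(B)$. Letting $\eta\to0$ proves the claim.

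Lemma \ref{mom}(a), and \eqref{orth} with $H_k=fM_k$, give
\[
 \ave{fM_{j_0}^2}=\sum_{k<j_0}\ave{f\Delta_k^2}+2\sum_{k<j_0}\ave{fM_k\Delta_k}\sim Kvt\log t .
\]
By \eqref{L2}, $\ave{f\,(N(t)-vt)^2}\sim Kv^3t\log t=2Dt\log t$. In particular $(N(t)-vt)/B$ is uniformly integrable, so its mean tends to zero by part (i). The variance therefore has the same asymptotics.
\end{proof}

\section{Transport in the presence of islands}

We now prove Theorem \ref{sharp}. In the Appendix we construct the set $I$ and show that, for almost every $q\in I$, the map $F$ has an elliptic fixed point $x^*$ with the following properties. It lies in the interior of the section. The maps $F_\theta(x)$ and $T_\theta(x)$ are analytic near $(\pi,x^*)$. Its rotation number is Diophantine, and $T^*:=T_\pi(x^*)\ne\bar t$. Fix such a $q$.

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
A Diophantine elliptic fixed point of a smooth area-preserving planar map is stable, with no twist assumption \cite{FK}. By Birkhoff's ergodic theorem, $\tau_n/n$ converges almost everywhere to a function $\bar T$ with mean $\bar t$. By stability, $\bar T$ is as close as we wish to $T^*$ on a small neighbourhood of $x^*$. So $\bar T$ is not almost everywhere constant. Since $N(t)/t$ is bounded and converges to $1/\bar T$, we get $t^{-2}\Var_\mu N(t)\to\Var_\mu(1/\bar T)>0$.
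\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Let $n$ be any large integer, with $\ell=\log n$ and $B=\sqrt{n\ell}$. Fix $s_0\ne0$ and put $s=s_0/B$. Constants may now depend on $s_0$. We show that $\E e^{is\tau_n}\to0$. Define
\[
 \psi_k(x)=\E[e^{is(\tau_n-\tau_k)}\mid x_k=x],\qquad c_k=\int\psi_k\,\dd\mu .
\]
Then $\psi_n=1$, $|\psi_k|\le1$, and $\|\psi_k\|_2\le\|\psi_{k+1}\|_2$ by Jensen's inequality. Moreover
\[
 \psi_k=P_k\psi_{k+1}+\phi_k,\qquad \phi_k=\E_\xi\big[(e^{isT_{\theta_k}}-1)\,\psi_{k+1}\circ F_{\theta_k}\big].
\]
By \eqref{Tbasic} and \eqref{tail}, uniformly in $|\theta-\pi|\le1$,
\begin{equation}\label{small}
 \|e^{isT_\theta}-1\|_2\le Cn^{-1/2},\qquad \|e^{isT_\theta}-1-isT_\theta\|_1\le C/n .
\end{equation}
Hence $\|\phi_k\|_2\le Cn^{-1/2}$. Taking means in the recursion, and iterating it with Lemma \ref{gap}, we get
\begin{equation}\label{flat}
 |c_k-c_{k+1}|\le Cn^{-1/2},\qquad\|\psi_k-c_k\|_2\le Cn^{-1/2}\ell^{2\beta}.
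\end{equation}
Put
\[
 d_k^2=\|\psi_{k+1}\|_2^2-\|P_k\psi_{k+1}\|_2^2=\E|\psi_{k+1}(x_{k+1})-P_k\psi_{k+1}(x_k)|^2 .
\]
The sequence $e^{is\tau_k}\psi_k(x_k)$ is a martingale bounded by $1$. By \eqref{small}, the $L^2$ norm of its $k$th increment is $d_k+O(n^{-1/2})$. Therefore $\sum_{k<n}d_k^2\le C$.

We test the recursion against an almost invariant function. Choose $\varepsilon>0$ with $2\varepsilon<\beta-1/2$, put $\eta=\ell^{-\varepsilon}$, and choose $J$ with $(J-2)\varepsilon\ge3\beta$. The rotation number is irrational, so the Birkhoff normal form \cite{SM} provides smooth coordinates $z$ centred at $x^*$ with $|z\circ F|^2=|z|^2+O(|z|^J)$. Let $g=\zeta(|z|^2/\eta^2)$, where $\zeta\ge0$ is smooth, has compact support and satisfies $\zeta(0)=1$. Writing $\partial_\theta$ for the derivative along the flow $G_\theta$, we have
\[
 \int g\,\dd\mu\ge c\eta^2,\qquad\|\partial_\theta g\|_2\le C,\qquad\|g\circ F-g\|_\infty\le C\ell^{-3\beta}.
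\]
Set $g_0=g-\int g\,\dd\mu$, $y_k=\int\psi_kg_0\,\dd\mu$ and $h=\psi_{k+1}\circ F$. Since $P_k\psi_{k+1}=A_kh$,
\[
 y_k-y_{k+1}=\int(A_kh-h)g\,\dd\mu+\int(h-c_{k+1})(g-g\circ F)\,\dd\mu+\int\phi_kg_0\,\dd\mu .
\]
We estimate the three terms for $n/2\le k<n$.

By \eqref{chi}, $|1-\chi(\delta_k\lambda)|\le C\delta_k|\lambda|(1-|\chi(\delta_k\lambda)|^2)^{1/2}$. Parseval's identity on the orbits and Cauchy--Schwarz bound the first term by $C\delta_kd_k\|\partial_\theta g\|_2\le C\ell^{-\beta}d_k$. The second term is $O(n^{-1/2}\ell^{-\beta})$ by \eqref{flat}. By \eqref{small} and \eqref{flat}, the third equals $is\,c_{k+1}\gamma_k+O(\ell^{2\beta}/n)$, where
\[
 \gamma_k=\int(\E_\xi T_{\theta_k}-\bar t\,)\,g\,\dd\mu=(T^*-\bar t+o(1))\int g\,\dd\mu .
\]
The $\gamma_k$ are real, have one sign, and satisfy $|\gamma_k|\ge c\eta^2$. We have shown that
\[
 y_k-y_{k+1}=is\,c_{k+1}\gamma_k+O\big(\ell^{-\beta}(d_k+n^{-1/2})\big).
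\]
Multiply by $\overline{c_{k+1}}$ and sum over $n/2\le k<n$. Summation by parts and \eqref{flat} bound the left side by $C\ell^{2\beta}$. Since $\sum d_k\le C\sqrt n$, we obtain
\[
 |s|\,\eta^2\sum_{n/2\le k<n}|c_{k+1}|^2\le C\sqrt n\,\ell^{-\beta}.
\]
Thus $\min_k|c_k|^2\le C\ell^{1/2-\beta+2\varepsilon}\to0$. For every $k$ we have $|\E e^{is\tau_n}|\le\|\psi_k\|_2\le|c_k|+o(1)$, so $\E e^{is\tau_n}\to0$.

By Esseen's inequality, a random variable $X$ lies in a given interval of length $2L'$ with probability at most $CL'\int_{|s_0|\le1/L'}|\E e^{is_0X}|\,\dd s_0$. Apply it to $X=\tau_n/B$. Dominated convergence gives, for every $L'$,
\[
 \sup_t\,(\PP\times\mu)(|\tau_n-t|\le L'B)\to0 .
\]
Finally take $n=\lfloor vt-L\sqrt{t\log t}\rfloor$ and $n'=\lceil vt+L\sqrt{t\log t}\rceil+1$. If $|N(t)-vt|\le L\sqrt{t\log t}$, then $|\tau_n-t|\le\tau_{n'}-\tau_n$. The latter has mean at most $C_LB$. So the event has $\PP\times\mu$-probability at most $o(1)+C_L/L'$. As $L'$ is arbitrary, the proof is complete.
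\end{proof}

\section{Summary and discussion}

We have proved marginally normal diffusion, both as a limit law and as a statement about the variance, in almost every slightly imperfect serpent of any width. When the errors decay, the constant depends on $q$ alone. For the widths in Theorem \ref{sharp}, the critical decay exponent is exactly $\beta=1/2$.

The constants \eqref{const} can be compared with the simulations published in \cite{HP}, although these were made at $\delta=0$. The mean crossing time was fitted there by $2.459+2.487q$, while $\bar t\approx2.467(1+q)$. At $q=0.6$ the variance divided by $t$ was fitted with leading term $5.2636\log_{10}t\approx2.29\log t$. Formula \eqref{const} with $V=0$ gives $D\approx2.23$, whereas independent crossing times would give $0.048$. It is natural that the data match $D$ rather than $2D$, because a sample of fixed size eventually misses the rare delays responsible for the doubling; compare \cite{Det}.

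Two questions remain open. One is the borderline case $\beta=1/2$. The other is the conjecture of \cite{HP} in its literal form, for the exactly periodic channel with the ensemble restricted to its chaotic component. Theorem \ref{main} does not cover that case, and Theorem \ref{sharp}(i) does not contradict it, since the uniform ensemble includes the islands.

\section*{Appendix: Explicit elliptic fixed points}

For $\Gamma>q$ the particle meets only the outer wall. Write $\Gamma=\cos\varphi$ and $u=\sin\alpha$, so that $|\alpha|\le\varphi$ and $r=\cos\varphi/\cos\alpha$. The flow increases $\alpha$ at unit rate, and each reflection subtracts $2\varphi$. If there are $j$ reflections in the half-ring, put $\alpha_1=\alpha+\pi-2j\varphi$. The jump map $(\varphi,\alpha)\mapsto(\varphi',\alpha')$ and the time function are then
\begin{gather*}
 \alpha'=-\alpha_1,\qquad\cos\varphi'=(1+q)\cos\alpha_1-\cos\varphi,\\
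 T_\pi=2j\sin\varphi+\cos\varphi\,(\tan\alpha_1-\tan\alpha).
\end{gather*}
The same formulas hold with $\pi$ replaced by a nearby angle $\theta$. There is a fixed point at
\[
 \alpha=j\varphi-\frac\pi2,\qquad 1+q=\frac{2\cos\varphi}{\sin j\varphi},
\]
provided that $|\alpha|<\varphi$ and $\cos\varphi>q$. It lies at $r=(1+q)/2$, and the formulas are analytic near it. With $\kappa=2\cot\varphi\cot j\varphi$, the derivative at this point is
\[
 \begin{pmatrix}-1-2j\kappa&\kappa\\2j&-1\end{pmatrix}.
\]
Its determinant is $1$ and its trace is $-2-4j\cot\varphi\cot j\varphi$. The crossing time is $T^*=2j\sin\varphi+2\cos\varphi\cot j\varphi$.

For $j=2$ we get $\sin\varphi=1/(1+q)$, and the trace is
\[
 2-4q(2+q).
\]
If $q\in I_2:=(0,\sqrt2-1)$, the trace lies in $(-2,2)$. Moreover $\varphi\in(\pi/4,\pi/2)$, so $0<\alpha<\varphi$, and $\cos^2\varphi=q(2+q)/(1+q)^2>q^2$. Hence the fixed point exists and is elliptic on all of $I_2$.

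For $j\ge3$ take $\varphi$ slightly larger than $\pi/(2j)$. At $\varphi=\pi/(2j)$ we have $\alpha=0$, $q=q_j:=2\cos(\pi/2j)-1<\cos\varphi$ and $\dd q/\dd\varphi<0$. Just above this value of $\varphi$ the trace is slightly larger than $-2$. This gives an elliptic fixed point on an open interval $I_j$ with right endpoint $q_j$. Put $I=\bigcup_{j\ge2}I_j$. Since $q_j\to1$, the set $I$ accumulates at $1$.

On each $I_j$ the trace is a nonconstant analytic function of $q$, so the rotation number is Diophantine for almost every $q$. At the right endpoint $q_j\ge\sqrt2-1$ we have $T^*=2j\sin(\pi/2j)<\pi<\bar t$. The analytic function $T^*-\bar t$ therefore has at most countably many zeros in $I_j$. This establishes the properties used in Section 4.

\end{document}
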